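# On Structural Stability of 3D Filippov Systems: A Modulus and a Corrected Semi-Local Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gomide and Teixeira stated a classification of the 3D Filippov systems that are structurally stable near a switching sphere. We show that it is false as stated: no system with an elliptic fold-fold point is stable. We then prove a corrected classification and the sliding version of Peixoto's theorem. The proofs use no normal forms and no earlier results on fold-fold points. The equivalences in dimensions two and three come from one extension lemma for monotone functions.

## 1. Introduction

Filippov systems describe motions whose law changes across a switching surface [F]. As with smooth flows, one wants to know which of them keep their phase portrait under perturbation.

The subject rests on the theory of flows on manifolds with boundary [PP, V]. In dimension three the difficulty lies in the fold-fold singularity. Teixeira [T] showed that its stability is not generic, and Gomide and Teixeira [GT2] stated a full local classification. In [GT1] they passed to a neighborhood of a switching sphere $\Sigma$. Their main result, Theorem B, describes the systems that are stable near $\Sigma$. Its proof uses [GT2] and their Theorem A, a Peixoto theorem for the sliding flow.

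Our aim was a simpler proof of Theorem B. **It cannot be proved as stated, because its items (i) and (iii) are false.** It declares stable certain systems having an elliptic fold-fold point whose return map is a saddle. At such a point an equivalence must conjugate the return map and also preserve the sliding orbits. We show that it then preserves a real number that varies with the system. This also contradicts the sufficiency part of [GT2, Theorem A]. We prove item (ii), corrected forms of items (i) and (iii), and Theorem A with two small amendments.

The invariant is of the kind introduced by Palis [P] and developed in [NPT]. We know of no earlier record of it at a fold-fold point. Instability when the return map is not a saddle is known [T, GT2]. Cutting a planar flow into strips is classical [PP]. Extending a boundary map by transporting a Lyapunov function is the idea of Katz's holography theorem [K], and Lemma 2 is close to results of Carruth [C].

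Sections 2 and 3 fix the setting, and Section 4 states the results. Section 5 constructs the invariant. Section 6 contains the extension lemmas, which are applied in Sections 7 and 8.

## 2. Preliminaries

### 2.1. Filippov systems

Let $f:\mathbb R^3\to\mathbb R$ be smooth, with regular level $\Sigma=f^{-1}(0)$ a sphere, and put $M^\pm=\{\pm f\ge0\}$. For $2\le r\le\infty$, let $\Omega^r$ be the space of pairs $Z=(X,Y)$ of $C^r$ fields on a compact collar of $\Sigma$, with the $C^r$ topology. The field $X$ acts in $M^+$ and $Y$ in $M^-$. Only their germs along $\Sigma$ matter. Put
$$a=Xf|_\Sigma,\qquad b=Yf|_\Sigma,\qquad S_X=\{a=0\},\qquad S_Y=\{b=0\},\qquad F=bX-aY .$$
The sliding region $\Sigma^s$ is the union of $\Sigma^{ss}=\{a<0<b\}$ and $\Sigma^{us}=\{b<0<a\}$. The crossing region is $\{ab>0\}$. Sliding orbits are the orbits of $F/(b-a)$ in $\Sigma^s$. Our equivalences preserve the sign of $b-a$, so we may orient these orbits by $F$.

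Adding to $X$ a field $V$ tangent to the levels of $f$ does not change $Xf$. Adding $V$ to both $X$ and $Y$ changes $F$ by $(b-a)V$. Thus any perturbation of $F$ supported in $\Sigma^s$ can be realized.

### 2.2. Tangential singularities

A point of $S_X$ is a *fold* if $X^2f\ne0$. It is *visible* if $X^2f>0$ and *invisible* otherwise. For $Y$ the signs are reversed. A point of $S_X$ is a *cusp* if $X^2f=0$, $X^3f\ne0$, and $df,dXf,dX^2f$ are independent.

The system is *elementary*, written $Z\in\Xi_0$, if all tangencies are folds or cusps and $S_X,S_Y$ meet transversally, only at folds of both fields. Equilibria in $\Sigma^s$ are allowed. By Thom's transversality theorem, $\Xi_0$ is open and dense. A fold-fold point is *elliptic* if both folds are invisible and *parabolic* if exactly one is.

On $S_X$ we have $Fa=b\,X^2f$, and at a cusp $F^2a=b^2X^3f$. So, away from fold-fold points, $F$ is transverse to $S_X$ at folds and has quadratic contact at cusps. A cusp is *interior* if the tangent orbit lies on the sliding side, and *exterior* otherwise.

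Near an invisible fold, the two ends of the short $X$-arcs in $M^+$ are exchanged by an involution $\phi_X$ fixing $S_X$. It is $C^r$, by the implicit function theorem applied to $f(\varphi_tx)/t=\int_0^1Xf(\varphi_{\theta t}x)\,d\theta$, where $\varphi$ is the flow of $X$.

Let $p$ be elliptic or parabolic. Exchanging the sides if necessary, assume that $X$ is invisible. Rescale the fields so that $X^2f(p)=-1$ and $Y^2f(p)=\varepsilon$, where $\varepsilon=1$ in the elliptic case and $\varepsilon=-1$ in the parabolic case. Put
$$\alpha=XYf(p),\qquad \beta=YXf(p).$$
Tangent perturbations change these parameters freely and independently at the different fold-fold points. In the coordinates $u=-a$ and $b$, the region $\Sigma^{ss}$ is the positive quadrant, and
$$DF(p)(u,b)=(b-\beta u,\ \varepsilon u+\alpha b),\qquad D\phi_X(p)(u,b)=(-u,\ b-2\alpha u).\tag{1}$$

### 2.3. Blowing up the corners

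For $Z\in\Xi_0$, let $D$ be the disjoint union of $\overline{\Sigma^{ss}}$ and $\overline{\Sigma^{us}}$. Its corners are the fold-fold points. Polar coordinates in the $(a,b)$-plane replace each corner by an arc $E$, giving a surface $\hat D$.

Since $Fa=bX^2f-aYXf$ and $Fb=bXYf-aY^2f$, the field $F$ lifts to a $C^1$ field $\hat F$ tangent to $E$. Its equilibria on $E$ are the eigendirections of $DF(p)$ in the sliding quadrant. If such a direction has eigenvalue $\lambda_1$ and the other eigenvalue is $\lambda_2$, then $\hat F$ has eigenvalues $\lambda_1$ and $\lambda_2-\lambda_1$ there.

A *separatrix* is a sliding orbit that tends to a saddle of $\hat F$ or ends at a cusp, in either time direction. At a corner these are the saddle separatrices and the strong orbits of nodes.

### 2.4. Classical tools

Besides the Poincaré–Bendixson theorem and invariance of domain, we use the following results.

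* **Hartman** [H]. A planar $C^2$ diffeomorphism is $C^1$-conjugate to its linear part near a hyperbolic fixed point.
* **Kupka–Smale** [PM]. For a residual set of $C^r$ fields on the sphere, all equilibria and closed orbits are hyperbolic.
* **Nachbin** [N, Chapter I]. In a compact Hausdorff space with a closed partial order, a continuous nondecreasing function on a closed subset has a continuous nondecreasing extension to the whole space.
* **Uniqueness of collars** [KS, Essay I, Appendix A]. Let $g:S\to S'$ be a homeomorphism of surfaces and $C\subset\partial S$ a closed set. Let $e$ be an open embedding of a neighborhood of $C$ that agrees with $g$ on $\partial S$. Then some homeomorphism $S\to S'$ equals $g$ on $\partial S$ and $e$ near $C$.

## 3. Topological Equivalences in $\Omega^r$

Primes denote objects attached to a second system $Z'$.

**Definition 1.** A *sliding equivalence* is a homeomorphism of $\Sigma$ that preserves the signs of $a$ and $b$ and carries oriented sliding orbits onto oriented sliding orbits.

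**Definition 2.** An *equivalence at a compact set* $N\subset\Sigma$ is a homeomorphism $H:U\to U'$ between neighborhoods of $N$ in $\mathbb R^3$. It must preserve $\Sigma$ and its sides, and carry the oriented $X$-, $Y$- and sliding orbits onto those of $Z'$.

In [GT1] one has $U'=U$. Since the systems are germs, we allow $U'\neq U$, as in [GT2]. This only strengthens the instability results.

A system is *stable* if all nearby systems are equivalent to it. We write $\Omega^r_{SLR}$ for the sliding stable systems and $\Omega^r_\Sigma$ for those stable at $\Sigma$. In [GT1], $\Omega^r_\Sigma$ is defined by stability at each "$\Sigma$-block", and the two notions are identified on $\Xi_0$. For elementary systems the blocks are the components of $\overline{\Sigma^s}$, so Theorem 1 below covers both notions.

Between elementary systems, a sliding equivalence preserves the types of all tangencies, since these can be read from the way $F$ meets $\partial D$. An equivalence $H$ preserves the folds of $X$, which are the points where an $X$-orbit in $M^+$ both arrives and leaves, or does neither. It therefore preserves $S_X$ and the sign of $a$, and it conjugates $\phi_X$ to $\phi_{X'}$. The same holds for $Y$. In particular, an equivalence at $\Sigma$ restricts to a sliding equivalence.

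## 4. Main Goal and Statement of the Main Results

We recall the statement in question. Let $\Sigma(E)$ be the set of systems for which, at every elliptic point, $\psi=\phi_X\phi_Y$ is a saddle with both invariant curves in the crossing region. Let $\Sigma_0$ consist of the sliding stable systems in $\Sigma(E)$ that satisfy certain transversality conditions $\Xi(P)$ at parabolic points. Theorem B of [GT1] asserts:

1. $\Omega^r_\Sigma=\Sigma_0$;
2. $\Omega^r_\Sigma$ is not residual in $\Omega^r$;
3. $\Omega^r_\Sigma$ is residual in $\Sigma(E)$, which is maximal with this property.

We refer to these as items (i), (ii) and (iii).

**Theorem 1.** *An elementary system with an elliptic fold-fold point $p$ is not stable at any compact set containing $p$.*

**Corollary 1.** *There is a nonempty open set $\mathcal U\subset\Sigma(E)$ in which $\Sigma_0$ is dense and which contains no stable system. Hence (i) and (iii) are false, and (ii) is true.*

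The classification uses four conditions.

* **(S0)** $Z\in\Xi_0$.
* **(S1)** All equilibria of $\hat F$ in $\hat D$ and all closed sliding orbits are hyperbolic.
* **(S2)** No sliding orbit is a separatrix at both ends.
* **(P)** At each parabolic point, either $\alpha<0$, or $\alpha>0$ and $(\alpha-\beta)\bigl(1+2\alpha(\alpha-\beta)\bigr)\ne0$.

**Theorem A′.** *The set $\Omega^r_{SLR}$ consists of the systems satisfying (S0)–(S2). It is open and dense.*

**Theorem B′.** *Let $\mathcal N$ be the open set of elementary systems without elliptic fold-fold points.*

*(i) $Z\in\Omega^r_\Sigma$ if and only if $Z\in\mathcal N\cap\Omega^r_{SLR}$ and (P) holds.*

*(ii) $\Omega^r_\Sigma$ is not dense, hence not residual, in $\Omega^r$.*

*(iii) $\Omega^r_\Sigma$ is open and dense in $\mathcal N$, and $\mathcal N$ is the largest open subset of $\Xi_0$ in which it is dense.*

**Remark 1.** Conditions (S0)–(S2) condense the eleven conditions of [GT1, Theorem A], with two amendments. A double eigendirection in a sliding quadrant is excluded, even at a hyperbolic node. A strong separatrix may not end at a cusp. Condition (P) is the first-order form of $\Xi(P)$, except that nothing more is required when $\alpha<0$.

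## 5. A Modulus at Elliptic Fold-Fold Points

### 5.1. The invariant

At an elliptic point, $D\phi_Y(u,b)=(u+2\beta b,-b)$. By (1), $D\psi$ has determinant $1$ and trace $-2-4\alpha\beta$. It is conjugate to a rotation if $-1<\alpha\beta<0$, and it is a saddle if $\alpha\beta\notin[-1,0]$.

In the saddle case $DF(p)$ is symmetric and invertible. Exactly one of its eigenlines meets the sliding quadrants, namely
$$\Pi=\{b=wu\},\qquad w>0,\qquad w^2-(\alpha+\beta)w-1=0 .$$
It gives a hyperbolic equilibrium of $\hat F$. So each of $\Sigma^{ss}$ and $\Sigma^{us}$ contains a sliding orbit tending to $p$, and all such orbits are tangent to $\Pi$.

Choose linear coordinates with $D\psi(x,y)=(\lambda x,y/\lambda)$ and $|\lambda|>1$. Let $s(\cdot)$ denote the slope $y/x$ of a line. The involution $D\phi_X$ conjugates $D\psi$ to its inverse, so it exchanges the axes and $T_pS_X$ is not an axis. If $\Pi$ is not an axis, put
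$$m(p)=\frac{\log|s(\Pi)/s(T_pS_X)|}{\log|\lambda|}.$$

Call $p$ *generic* if $D\psi$ is conjugate to an irrational rotation, or if it is a saddle and $m(p)$ is defined. The *modulus* of $p$ is $\alpha\beta$ in the first case and $m(p)$ in the second.

**Lemma 1.** *Two generic elliptic points with equivalent germs are of the same kind and have the same modulus.*

*Proof.* The equivalence restricts to a conjugacy $h$ from $\psi$ to $\psi'$. The iterates of a half-branch of $S_X$ have distinct tangent rays, and $h$ preserves or reverses their cyclic order. This order determines, up to sign, the rotation number of $D\psi$ acting on rays. That number is $0$ or $1/2$ for a saddle. So the kinds agree, and in the rotation case the traces agree.

In the saddle case, linearize $\psi$ and $\psi'$ by Hartman's theorem. Put $\mu=\lambda^2$ and $h=(h_1,h_2)$. Since $h$ preserves each axis, $g_1(x)=h_1(x,0)$ and $g_2(y)=h_2(0,y)$ are germs of homeomorphisms, and $g_2(\mu y)=\mu'g_2(y)$.

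Suppose that $h$ carries a curve through $p$ with tangent slope $s\ne0,\infty$ to a curve with tangent slope $s'$. For small $x\neq0$, choose points $z_n=\mu^{-n}(x,y_n)$ on the curve, with $y_n\to sx$. Then
$$\psi^{2n}(z_n)\to(x,0),\qquad \psi^{-2n}(z_n)\to(0,sx).$$
Applying $h$ gives $\mu'^{\,n}h(z_n)\to(g_1(x),g_2(sx))$. Hence
$$g_2(sx)=s'g_1(x).$$

Apply this to $S_X$, and to the union of two sliding orbits tending to $p$ from opposite quadrants. With $\rho=s(\Pi)/s(T_pS_X)$, we obtain $g_2(\rho y)=\rho'g_2(y)$. Since $|g_2|$ is strictly increasing for $y>0$,
$$\rho^{2i}\mu^j<1\iff\rho'^{\,2i}\mu'^{\,j}<1\qquad\text{for all } i,j\in\mathbb Z .$$
Thus $\log\rho^2/\log\mu=\log\rho'^{\,2}/\log\mu'$, which says that $m(p)=m(p')$. ∎

### 5.2. Proof of Theorem 1

Fix $\kappa=\alpha\beta\notin[-1,0]$. In the coordinates $(\alpha u,b)$, the maps $D\phi_X$ and $D\phi_Y$ depend only on $\kappa$. The slope $t=w/\alpha$ of $\Pi$ satisfies
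$$\alpha^2t(t-1)=1+\kappa t .$$
Since $\kappa\ne-1$, the value of $t$ determines $\alpha^2$. So on the hyperbola $\alpha\beta=\kappa$, the function $m$ is defined off a finite set and takes each value finitely often.

Consequently, arbitrarily near $Z$ there are systems $Z_1,Z_2$ whose elliptic points are all generic and which have no modulus in common. If $Z$ were stable at a set containing $p$, its germ at $p$ would be equivalent to an elliptic germ of $Z_1$ and to one of $Z_2$. This contradicts Lemma 1. ∎

**Remark 2.** If equivalences may reverse time or exchange the sides, $m$ is at worst replaced by $1-m$, because $s(T_pS_Y)/s(T_pS_X)=\lambda$. Theorem 1 therefore does not depend on these conventions.

### 5.3. Proof of Corollary 1

After a diffeomorphism of the collar, we may take $f(q)=(|q|^2-1)/2$. Let $v_1=(-1,-2,0)$ and $v_2=(2,1,0)$, and put
$$X(q)=v_1+\langle e_1-v_1,q\rangle q,\qquad Y(q)=v_2+\langle e_2-v_2,q\rangle q .$$
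Then $a=q_1$ and $b=q_2$. Also $X^2f=-1$ on $S_X$ and $Y^2f=1$ on $S_Y$. The system is elementary, and its only fold-fold points are the two poles. Both are elliptic, with $(\alpha,\beta)=(-2,2)$. There
$$D\psi(u,b)=(-u-4b,\ 4u+15b),$$
a saddle whose eigenlines $b=-(2\pm\sqrt3)u$ lie in the crossing quadrants.

These properties hold on a neighborhood $\mathcal U$. Hence $\mathcal U\subset\Sigma(E)$ and $\mathcal U\cap\Sigma_0=\mathcal U\cap\Omega^r_{SLR}$. This set is dense in $\mathcal U$ by Theorem A′. By Theorem 1, no member of $\mathcal U$ is stable. ∎

## 6. Extension Lemmas

**Lemma 2.** *Let $K$ be a compact metric space with a closed partial order. Every continuous strictly increasing function $k$ on a closed, possibly empty, set $C\subset K$ has a continuous strictly increasing extension to $K$.*

*Proof.* Fix a bounded open interval containing $k(C)$. If $x\notin C$, compactness gives $\max_{c\le x}k(c)<\min_{c\ge x}k(c)$ when both sets are nonempty. So $k$ extends to $C\cup\{x\}$, strictly increasing and with values in the interval.

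Given $x<y$, add both points in this way, apply Nachbin's theorem, and truncate to the closure of the interval. The result is a nondecreasing extension that strictly separates all pairs near $(x,y)$. Countably many such extensions $k_1,k_2,\dots$ separate all pairs $x<y$. Take $\sum2^{-n}k_n$. ∎

A *family of lines* in a compact metric space $K$ is a cover by oriented arcs or points $L_s$, indexed by a compact metric space $\mathcal L$, such that $\{(s,x,y):x\le y\text{ in }L_s\}$ is closed.

**Lemma 3.** *Consider families of lines in $K$ and $K'$, and a homeomorphism $\eta:\mathcal L\to\mathcal L'$. Let $C\subset K$ and $C'\subset K'$ be closed sets containing the ends of all lines and every point that lies on two lines. Let $h:C\to C'$ be a homeomorphism mapping each $C\cap L_s$ increasingly onto $C'\cap L'_{\eta(s)}$. Then $h$ extends to a homeomorphism $K\to K'$ mapping each $L_s$ increasingly onto $L'_{\eta(s)}$.*

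*Proof.* The space $\tilde K=\{(s,x):x\in L_s\}$ is compact and has a closed order along the lines. The same holds for $\tilde K'$. By Lemma 2, choose a strictly increasing function $\ell$ on $\tilde K'$. Then extend $\ell(\eta(s),h(x))$, defined for $x\in C$, to a strictly increasing function $k$ on $\tilde K$.

Send $(s,x)$ to the point of $L'_{\eta(s)}$ where $\ell=k(s,x)$. The values agree at the ends, so this is an increasing bijection on each line. Its graph is closed, so it is a homeomorphism $\tilde K\to\tilde K'$. It descends to $K$ and $K'$ because all identifications occur over $C$ and $C'$. ∎

## 7. Sliding Structural Stability

### 7.1. Sufficiency and openness

Let $Z$ satisfy (S0)–(S2), and let $Z'$ be close to it. Identify $\hat D'$ with $\hat D$ by a diffeomorphism near the identity that matches the cusps. Then $\hat F'$ is $C^1$-close to $\hat F$.

There is no cycle of connections, by (S2) and because an arc $E$ contains none. By the Poincaré–Bendixson theorem, every half-orbit leaves $\hat D$ or tends to an equilibrium or a closed orbit. For the same reason, closed orbits of systems converging to $Z$ can accumulate only on closed orbits of $Z$. So $Z$ has finitely many closed orbits, and $Z'$ has only their continuations.

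Remove a thin open annulus with transverse boundary around each closed orbit. Call the remaining surface $K$, and its blow-up $\hat K$. At its other end, each separatrix crosses $\partial K$ transversally or tends to a sink or source. This persists, so $Z'$ also satisfies (S0)–(S2).

Take the closure of the part of $\partial\hat K$ where $\hat F$ points inward. Add a small transverse circle around each source, or a half-circle if the source lies on an arc $E$. Cut this section at the finitely many points lying on separatrices. The result $\mathcal L$ is a finite union of circles and closed intervals.

For an interior point $s\in\mathcal L$, let $L_s$ be the closure in $K$ of its orbit. For an endpoint, let $L_s$ be the limit of these arcs. By the local phase portraits of $\hat F$, the limit exists. It is a point, a separatrix, or two separatrices joined at a saddle, cusp or corner. We obtain a family of lines in $K$, and a corresponding family for $Z'$.

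By (S2), each limit line, viewed in $\hat K$, contains exactly one of the following: a saddle in $\Sigma^s$, a cusp, or a nontrivial subarc of some $E$. We say that the endpoint *belongs* to that saddle, cusp or corner.

**Proposition 1.** *Let $\eta$ map each component of $\mathcal L$ increasingly and homeomorphically onto its continuation. Then some sliding equivalence maps each $L_s$ onto $L'_{\eta(s)}$.*

*Proof.* Let $C$ be the union of $\partial K$, the equilibria and the separatrices in $K$. Send equilibria, cusps and corners to their continuations. Map each separatrix increasingly onto its continuation. Every other point of $\partial K$ is an end of a unique $L_s$, and we send it to the same end of $L'_{\eta(s)}$. This gives a homeomorphism $h:C\to C'$, which Lemma 3 extends to $K$.

On an attracting annulus, choose an angle $\vartheta$ that increases along both flows. For a boundary point $y$, let $d(y)$ be a continuous real lift of $\vartheta(h(y))-\vartheta(y)$, and fix $t_0>\max|d|$. On the orbit entering at $y$, consider the point with lifted angle $\vartheta(y)+t$. Send it to the point of the orbit entering at $h(y)$ with lifted angle
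$$\vartheta(y)+t+d(y)\max(0,1-t/t_0).$$
This map preserves $\vartheta$ near the closed orbit, so it extends continuously to that orbit. For repelling annuli, reverse time.

On the boundary of each crossing region, $h$ is isotopic to the identification chosen above. It therefore extends over these regions. ∎

### 7.2. Density

Elementary systems with hyperbolic equilibria on all arcs $E$ form an open dense set, in which we work. For each $n$, require hyperbolicity of the equilibria, and of the closed orbits of period at most $n$, contained in $\{ab\le-1/n\}$. This condition is open. It is dense by the Kupka–Smale theorem, after cutting off the perturbation inside $\Sigma^s$. Thus (S1) holds on a residual set.

Once all equilibria are hyperbolic, there are finitely many separatrices. The absence of connections of length at most $n$ is an open condition. It is dense, because a transverse push in a small flow box breaks a connection [PM, Chapter 4]. Thus (S2) also holds on a residual set.

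### 7.3. Necessity

**Lemma 4.** *Arbitrarily near any $Z\notin\Xi_0$ there are two elementary systems that are not sliding equivalent.*

*Proof.* The degeneracy is a condition on the 2-jet at one point, so we may assume that $Z$ is smooth. Up to exchanging $X$ and $Y$, one of three cases occurs.

* Zero is a critical value of $a$. Perturb so that the zero level has exactly one critical point, which is nondegenerate. The zero sets of $a\pm\epsilon$ have different numbers of components.
* Both tangency curves are regular, but $b$ or $X^2f$ has a multiple zero on $S_X$. Make this zero double and the others simple. Its two unfoldings have different numbers of fold-fold points or of cusps.
* At a simple zero of $X^2f|_{S_X}$, either $X=0$ or $b=0$. Keep one such degeneracy and remove all others. Pushing $X$ in two opposite directions gives different types to one cusp or one fold-fold point.

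These differences survive a further perturbation into $\Xi_0$. ∎

Let $Z$ be sliding stable. It is elementary by Lemma 4. By density, $Z$ and all nearby systems are equivalent to one system satisfying (S0)–(S2). So the numbers of equilibria and closed orbits in $\Sigma^s$ are finite and constant near $Z$.

Suppose that one of them is not hyperbolic. A perturbation supported away from the others can keep it in place and give it either of two different hyperbolic types. No new ones appear, since the totals are constant. The two resulting systems are inequivalent, a contradiction.

A nonhyperbolic equilibrium on $E$ is a double eigendirection or a kernel direction. In the first case, two perturbations give that corner either no sliding orbit tending to it or at least one. In the second case they give it finitely many or infinitely many. Counting the corners of each kind gives a contradiction. Hence (S1) holds.

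Under (S1), separatrices have a topological description. They are the orbits that tend to a saddle, end at a cusp, or tend to a corner while some arbitrarily close orbits do not. So (S2) passes to $Z$ from the equivalent generic system. This proves Theorem A′. ∎

## 8. Proof of Theorem B′

### 8.1. Local description

**Cusps.** Let $p$ be a cusp of $X$. Reversing time and rescaling, assume $X^3f(p)=1$. Along nearby orbits $f$ has positive third derivative, hence at most three zeros and at most one local minimum. So each point $x\in M^+$ near $p$ lies on a maximal arc in $M^+$ that starts at a nearby point $\pi(x)\in\Sigma$.

The map $\pi$ embeds the half-disc $\{a\le0\}$ onto a horn in $\{a\ge0\}$. The horn is bounded by the invisible fold and by the image $\Gamma$ of the visible fold. We again write $\phi_X$ for the involution that exchanges the half-disc and the horn.

Use $a$ and $c=X^2f$ as coordinates on $\Sigma$. Along the orbit of the visible fold $(0,s)$,
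$$f=t^2\bigl(s/2+t/6+o(|s|+|t|)\bigr),$$
where the factor in parentheses is $C^1$. The orbit thus meets $\Sigma$ at time $t\sim-3s$, and $\Gamma$ is given by $a\sim\frac32s^2$, $c\sim-2s$. These expansions can be differentiated. At points of $\Gamma$, the slope $da/dc$ is asymptotic to $\frac34c$ along $\Gamma$ and to $c$ along $F$. Hence $\Gamma\setminus\{p\}$ is transverse to $F$, and it lies between the invisible fold and the tangent orbit of $F$. It lies in $D$ exactly when the cusp is interior.

**Parabolic points.** Assume (S1) and (P). If $\alpha<0$, then (1) shows that $\phi_X$ sends the sliding quadrants into the crossing quadrants. If $\alpha>0$, there is an overlap
$$W=\overline{\Sigma^{ss}}\cap\phi_X(\overline{\Sigma^{us}}),$$
which carries both $F$ and $G=(\phi_X)_*F$.

Put $v=b-\alpha u$, $\tau=\alpha-\beta$ and $\Delta=1-\alpha\beta$. Then $W$ is tangent to the sector $|v|\le\alpha u$, and in the coordinates $(u,v)$,
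$$DF=(v+\tau u,\ -\Delta u),\qquad DG=(\tau u-v,\ \Delta u),\qquad \det(F,G)=2\tau\Delta u^2+o(u^2).$$
We have $\Delta\ne0$, since otherwise the kernel $b=u/\alpha$ would violate (S1). Both families of arcs in $W$ are therefore graphs over $v$, and they are transverse. An $F$-arc and a $G$-arc meet at most once.

The slopes $\sigma=v/u$ of the eigendirections of $F$ are the roots of
$$Q(\sigma)=\sigma^2+\tau\sigma+\Delta .$$
Those of $G$ are their negatives. Since $Q(-\alpha)=1$ and $Q(\alpha)=1+2\alpha\tau\ne0$, both fields are transverse to the sides of $W$.

Cut $W$ along the separatrices of $F$ and $G$ at $p$. Each piece $S$ is of one of two kinds:

* **(a)** one of the two fields has no eigendirection in $S$;
* **(b)** $S$ is bounded by a separatrix of each field and contains no other eigendirection.

Indeed, if $\Delta<0$, the roots have opposite signs and different absolute values. All eigendirections are then separatrices, and those of $F$ and $G$ alternate. If $\Delta>0$, any real roots have the same sign, and the one nearer to $0$ gives the separatrix. The eigendirections of $G$ lie on the other side of $\sigma=0$.

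### 8.2. Construction of the homeomorphism on $\Sigma$

Let $Z\in\mathcal N$ satisfy (S1), (S2) and (P), and let $Z'$ be close to it. We construct a sliding equivalence that conjugates the involutions near the closures of the invisible folds. These closures are disjoint for $X$ and $Y$, since there are no elliptic points. We may therefore treat each field separately and write $\phi$ for its involution.

*Step 1: choice of $\eta$.* Consider a curve $\Gamma$ at an interior cusp $p$, or a side of a sector $W$ at $p$. This curve and its $\phi$-image lie in $D$ and are transverse to $F$. They parametrize neighborhoods of two distinct endpoints of $\mathcal L$ belonging to $p$, so $\phi$ pairs these neighborhoods. We choose $\eta$ to commute with all such pairings.

Different points $p$ involve different endpoints. At a cusp there is one pairing. If $W$ contains a separatrix, there are two pairings, involving four distinct endpoints. In these cases choose $\eta$ near one endpoint of each pair and transport it to the other.

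If $W$ contains no separatrix, both pairings join the same two endpoints. Their composite is the map of a side of $W$ obtained by following $F$ across $W$ and $G$ back. It fixes only $p$, since two arcs meet at most once. The sign of $\det(F,G)$ determines whether it moves points toward $p$ or away, so the map for $Z'$ does the same. The two germs are therefore conjugate, by extension from a fundamental interval. Use such a conjugacy to define $\eta$ near both endpoints.

Extend these germs to a map $\eta$ as in Proposition 1.

*Step 2: the overlaps.* On $\Gamma$, let $h$ be the map induced by $\eta$. In each piece $S$ of $W$, the map $\eta$ matches the $F$-arcs near $p$ with those of $S'$, preserving their order. It does the same for the $G$-arcs. Define $h$ by sending the intersection of two arcs to the intersection of the matched arcs. We check that this is a germ of homeomorphism.

In case (a), suppose that $G$ has no eigendirection in $S$. Its arcs cross $S$ from side to side and shrink to $p$. Each meets exactly the $F$-arcs lying between those through its two ends. Each end lies on a separatrix of $F$ or on a side of $W$. In both cases matched ends lie on matched $F$-arcs, in the second case by Step 1. So $h$ is a well-defined bijection. The maps $h^{\pm1}$ are continuous off $p$ by transversality, and at $p$ because the $G$-arcs shrink.

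In case (b), each $F$-arc near $p$ meets the separatrix of $G$ once, and each $G$-arc meets the separatrix of $F$ once. The two intersection points define a continuous injection of $S$ into a quadrant, which is the identity on the sides. By invariance of domain it is a chart at $p$. In such charts $h$ is a product of two germs of homeomorphisms.

The definitions agree on common sides. They preserve the orientation of the arcs, because $\det(F,G)$ has the same sign for both systems. On $\phi(W)$ put $h=\phi'h\phi$.

*Step 3: the sliding region.* Repeat the proof of Proposition 1, adding to $C$ small closed pieces of each $\Gamma$, $W$ and $\phi(W)$. Add their images to $C'$, and choose the maps on separatrices to extend those just defined.

By (S2), a line passes each added piece at most once. It meets different pieces in the order dictated by the limit lines, which is the same for $Z'$. So Lemma 3 still applies. We obtain $h$ on $D$, commuting with $\phi$ wherever both $x$ and $\phi(x)$ lie in $D$.

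*Step 4: the crossing region.* Near the closure of the invisible folds, put $h=\phi'h\phi$ on $\phi(D)$. This leaves one sector at each exterior cusp, outside the domain of $\phi$. It also leaves two sectors, exchanged by $\phi$, at each parabolic point with $\alpha<0$.

The map is already defined on the sides of these sectors. Extend it over the first kind by coning. For the second kind, cone over one sector and transport by $\phi$. Uniqueness of collars now extends $h$ over the remaining crossing region.

### 8.3. Extension to a neighborhood of $\Sigma$

**Lemma 5.** *Let $h$ be a sliding equivalence between elementary systems that conjugates $\phi_X$ and $\phi_Y$ to $\phi_{X'}$ and $\phi_{Y'}$ near the closures of the invisible folds. Then $h$ extends to an equivalence at $\Sigma$.*

*Proof.* We treat $M^+$; the other side is the same. Call two points *linked* if a short $X$-arc in $M^+$ joins them. Two close, distinct points of $\Sigma$ are linked exactly when $\phi_X$ exchanges them, and the sign of $a$ tells which comes first. So $h^{\pm1}$ preserve links between close points, with their direction.

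We first account for the orbits that pass above a visible fold. Near the open curves of visible folds, $\Lambda=\{Xf=0,\ f\ge0\}$ is a surface transverse to $X$ and bounded by these curves. Near a cusp, $\pi$ maps a neighborhood of the fold curve in $\Lambda$ homeomorphically onto the side of $\Gamma$ opposite the horn. Put $h=\pi'^{-1}h\pi$ there, which agrees with $h$ on the fold curve. By uniqueness of collars, extend this to an embedding into $\Lambda'$ along the rest of the visible folds.

Restrict to a neighborhood of the open fold curves whose closure $\Lambda_0$ pinches to a point at each cusp. Take it so thin that $h$ is continuous at the cusps. On the compact set $T=\Sigma\cup\Lambda_0$, the map $h$ and its inverse still preserve links between close points. Indeed, the only new links occur near cusps and are given by $\pi$. By the local pictures at folds and cusps, every $x\in M^+$ near $\Sigma$ is linked to a point $t\in T$, with $|t-x|\to0$ as $f(x)\to0$.

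All contacts have finite order. Hence orbit segments in a collar $\{0\le f\le\epsilon\}$ become uniformly short as $\epsilon\to0$, and they define a closed partial order on it. Fix such a collar $K'$ for $X'$, and a strictly increasing function $\ell$ on it. On a much thinner collar $K$ for $X$, the function $\ell\circ h$ is strictly increasing on $T\cap K$. By Lemma 2 it has a strictly increasing extension $k$ to $K$.

For $x$ sufficiently near $\Sigma$, define $H(x)$ as the point of the orbit segment of $K'$ through $h(t)$ at which
$$\ell(H(x))=k(x).$$
To see that this point exists, suppose that $t$ precedes $x$ and follow the orbit of $h(t)$. The required increase $k(x)-k(t)$ is small. By compactness only a short arc is involved, so the outer boundary of $K'$ is not reached. If the orbit leaves $M^+$ first, at a point $h(y)$, then the orbit of $t$ leaves $M^+$ at $y$. Thus $x$ precedes or equals $y$, and $k(x)\le\ell(h(y))$. So the value $k(x)$ is attained. The case where $x$ precedes $t$ is symmetric.

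Since $h$ preserves links, $H(x)$ does not depend on the choice of $t$, and $H=h$ on $\Sigma$. The graph of $H$ is closed, so $H$ is continuous. If $H(x_1)=H(x_2)$, then $t_1$ and $t_2$ are linked. So $x_1$ and $x_2$ lie on one segment and have the same value of $k$, whence $x_1=x_2$.

The extensions to the two sides form a continuous injection near $\Sigma$, which is open by invariance of domain. It maps oriented orbits onto oriented orbits by construction. ∎

### 8.4. Conclusion of the proof

Section 8.2 and Lemma 5 prove sufficiency in (i).

Conversely, let $Z\in\Omega^r_\Sigma$. Any two nearby elementary systems are sliding equivalent, so $Z\in\Xi_0$ by Lemma 4. Then $Z\in\Omega^r_{SLR}$ by Section 3, and $Z\in\mathcal N$ by Theorem 1.

At a parabolic point, equivalences preserve the following signs whenever they are nonzero:

* the sign of $\alpha$, which tells whether $\Sigma^{ss}\cap\phi_X(\Sigma^{us})$ accumulates at the point;
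* for $\alpha>0$, the sign of $Q(\alpha)$, which gives the direction in which $F$ crosses the side $\phi_X(S_Y)$ of $W$;
* for $\alpha>0$, the sign of $\tau\Delta$, which gives the direction in which $F$ crosses the $G$-arcs, with $W$ oriented by the order of its sides.

If (P) fails at a point, one of these numbers vanishes there and can be given either sign. Perturb all other fold-fold points in one fixed generic way. The two resulting systems have different numbers of points with the given sign, so they are inequivalent. This proves (i).

Item (ii) follows from Corollary 1. Conditions (S0)–(S2) and (P) define an open dense set, while $\Xi_0\setminus\mathcal N$ is open and contains no stable system. This proves (iii). ∎

## 9. Closing Remarks and Further Directions

Theorem 1 is local, so it holds for any compact switching surface. The proofs of Theorems A′ and B′ use the sphere, chiefly through the Poincaré–Bendixson theorem.

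We have not determined a complete set of invariants at an elliptic point. Lemma 1 uses only one sliding orbit in each quadrant, and the full sliding foliation may carry further moduli.
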